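\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the hypergraph edge-statistics theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $r$, and let $0<\ell<\binom kr$. Jain, Kwan, Mubayi and Tran proved that $k$ random vertices of a large $r$-uniform hypergraph span exactly $\ell$ edges with probability at most $1/e+o(1)$, as $k\to\infty$. We give a short self-contained proof, which treats all values of $\ell$ and all host hypergraphs in the same way. The main observation is that after a bounded number of vertices have been exposed, the number of edges is either anticoncentrated or exactly constant, and that in the second case it is given by a simple formula. The same observation yields the optimal bound when $\ell$ is far from both extremes.
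\end{abstract}

\maketitle

\section{Introduction}

How often can a fixed hypergraph appear as an induced subhypergraph of a much larger one? For an $r$-uniform hypergraph $H$ with $k$ vertices, let $N(n,H)$ be the largest number of $k$-sets that can induce a copy of $H$ in an $r$-uniform hypergraph on $n$ vertices. One may also forget everything about $H$ except its number of edges, and let $N_r(n,k,\ell)$ be the largest number of $k$-sets that can induce exactly $\ell$ edges. A random $k$-set can be sampled by first discarding a random vertex, so the two ratios below are nonincreasing in $n$, and we may put
\[
\ind(H)=\lim_{n\to\infty}\frac{N(n,H)}{\binom nk},\qquad
\ind_r(k,\ell)=\lim_{n\to\infty}\frac{N_r(n,k,\ell)}{\binom nk}.
\]
The first parameter is the \emph{inducibility} of Pippenger and Golumbic~\cite{PG75}. The second is due to Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT20}, whose \emph{edge-statistics conjecture} asserted that $\ind_2(k,\ell)\le 1/e+o(1)$ whenever $0<\ell<\binom k2$. They also raised the corresponding question for hypergraphs.

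For graphs, different ranges of $\ell$ were settled by Kwan, Sudakov and Tran~\cite{KST19}, by Fox and Sauermann~\cite{FS20}, and by Martinsson, Mousset, Noever and Truji\'c~\cite{MMNT19}; together these cover the conjecture. Jain, Kwan, Mubayi and Tran~\cite{JKMT25} then settled every uniformity. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
Let $r\in\mathbb N$ and $\eps>0$. For all sufficiently large $k$ (depending only on $r$ and $\eps$) and all $0<\ell<\binom kr$,
\[
\ind_r(k,\ell)\le \frac1e+\eps .
\]
In particular, $\ind(H)\le 1/e+\eps$ for every $r$-uniform hypergraph $H$ on $k$ vertices other than the empty and complete ones.
\end{theorem}

Much more is true when $\ell$ is far from $0$ and $\binom kr$, and our argument gives this with one extra paragraph.

\begin{theorem}\label{thm:bulk}
For each $r\in\mathbb N$ there is $C_r$ such that, whenever $\alpha\in(0,1/2]$ and $\alpha\binom kr\le\ell\le(1-\alpha)\binom kr$,
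\[
\ind_r(k,\ell)\le \frac{C_r}{\sqrt{\alpha k}}.
\]
\end{theorem}

With the exponent $1/2-\eps$ in place of $1/2$, this is the second main result of~\cite{JKMT25}. The form stated here is also known. It is due to Kwan and Sauermann~\cite{KS25} for $r=2$, and Grebennikov~\cite{Gre26} noted that the general case follows by combining~\cite{JKMT25} with the recent solution of the polynomial Littlewood--Offord problem. Neither the constant $1/e$ nor the exponent $1/2$ can be improved; see~\cite{FS20,JKMT25}.

We keep the overall plan of~\cite{JKMT25}. One takes a hypergraph $G$ on $Rk$ vertices, for a large constant $R$, and studies the number $f(U)$ of edges inside a random $k$-set $U$. The constant $1/e$ comes from a Poisson-type inequality applied to a bounded set of vertices, and the other vertices are handled by anticoncentration. The difficulty is that $U$ has a fixed size, so that a polynomial with many nonzero coefficients, such as $x_1+\dots+x_n$, need not fluctuate at all. In~\cite{JKMT25} this leads to separate dense and sparse cases. The proof there uses a random pairing of the vertices, a discrepancy theorem of Bollob\'as and Scott~\cite{BS15}, a Littlewood--Offord theorem for sparse polynomials, a vertex cover lemma, a variance estimate and an approximate form of the Poisson-type inequality. We replace all of these with two observations.
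\begin{itemize}
\item The degree of $f$ should be measured by its iterated differences under swaps of vertices, and the swapped pairs should be chosen to suit $f$, rather than at random. A difference of top order does not depend on the rest of $U$. If there are many disjoint nonzero ones, then $f$ is anticoncentrated; if not, exposing a few vertices lowers the degree. After at most $r$ rounds, $f$ is anticoncentrated or \emph{exactly} constant.
\item If $f$ has become constant, its value can be computed from the exposed part of $U$ together with any $r$ unexposed vertices. The leading term of this formula shows that $\ell$ prescribes the exact value of a polynomial with nonnegative coefficients in the exposed vertices. This has probability at most about $1/e$, by an inequality of Fox, Kwan and Sauermann~\cite{FKS21}.
\end{itemize}

Several of the underlying ideas come from earlier work. Alternating sums over disjoint pairs of vertices appear in~\cite{BS15,KST19,JKMT25}. On the Boolean cube, lowering the degree by exposing a maximal disjoint family of top monomials is a standard device, used by Nisan and Smolensky (see~\cite{BW02}) and in~\cite{RV13,JKMT25,Gre26}. Deducing anticoncentration from a bound on total influence follows Meka, Nguyen and Vu~\cite{MNV16}, who used a theorem of Kane~\cite{Kan14}. The closest relative of our first observation is a structural result for polynomials on the slice due to Grebennikov and Kwan~\cite[Section~7]{GK25}, whose proof extends the dense and sparse lemmas of~\cite{JKMT25}. Finally, Lemmas~\ref{lem:boundary} and~\ref{lem:poisson} are known. We include their short proofs, so that nothing below depends on a cited result.

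\subsection{Further directions}
Our proof of Theorem~\ref{thm:main} uses a vertex set whose size is exponential in a power of $1/\eps$, and $k$ must be larger still. It would be interesting to find an equally simple argument with a polynomial dependence. Lemma~\ref{lem:formula} may also be useful for the stability conjecture of~\cite{JKMT25}, which describes the values of $\ell$ for which $1/e$ should be sharp, and which was proved for graphs in~\cite{GK25}.

\subsection{Notation}
We write $e(G[U])$ for the number of edges of $G$ contained in $U$, and $\binom Vk$ for the \emph{slice} consisting of all $k$-subsets of $V$. Both $a\lesssim b$ and $a=O(b)$ mean that $|a|\le Cb$, where the constant $C$ depends only on the parameters shown as subscripts. A \emph{$p$-random} subset contains each element independently with probability $p$. We use the following standard comparison twice.

\begin{fact}\label{fact:sampling}
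Let $U$ be a uniformly random $k$-subset of an $n$-set, and let $Y$ be a fixed subset of that $n$-set. Then $U\cap Y$ is within total variation distance $|Y|^2/n$ of a $(k/n)$-random subset of $Y$.
\end{fact}

Indeed, the two distributions record $|Y|$ draws, without and with replacement, from an urn with $n$ balls of which $k$ are marked. These can be coupled to agree unless some ball is drawn twice.

\subsection{Organisation of the paper}
Section~\ref{sec:boundary} contains the influence bound that we need. The two observations above are proved in Sections~\ref{sec:partition} and~\ref{sec:formula}, and Theorem~\ref{thm:bulk} follows at the end of Section~\ref{sec:formula}. We prove the Poisson-type inequality in Section~\ref{sec:poisson}, and Theorem~\ref{thm:main} in Section~\ref{sec:completing}. The proof of Theorem~\ref{thm:main} does not use Theorem~\ref{thm:bulk}.

\section{The boundary of the zero set of a polynomial}\label{sec:boundary}

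In this section we show that few edges of the Boolean cube leave the zero set of a low-degree polynomial. The statement and the rank argument are from Grebennikov's note~\cite[Theorem~1.7]{Gre26}, where they are credited to GPT-6 Pro. We have only specialised the argument from rational functions to zero sets.

\begin{lemma}\label{lem:boundary}
Let $g\colon\{-1,1\}^m\to\mathbb R$ be a polynomial of degree at most $r$. Let $\xi\in\{-1,1\}^m$ be uniformly random, and obtain $\xi^{(i)}$ by changing the sign of its $i$th coordinate. Then
\[
\sum_{i=1}^m\Pr\big[g(\xi)=0,\ g(\xi^{(i)})\ne0\big]\lesssim r\sqrt m .
\]
\end{lemma}

\begin{proof}
The monomials $x^D=\prod_{i\in D}x_i$ form an orthonormal basis for the functions on $\{-1,1\}^m$. Let $\chi=\sum_D\widehat\chi(D)x^D$ be the indicator function of $\{g=0\}$. By symmetry and Parseval's identity, the sum we wish to bound is
\[
\frac12\sum_{i=1}^m\E\big[(\chi(\xi)-\chi(\xi^{(i)}))^2\big]=2\sum_D|D|\,\widehat\chi(D)^2 .
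\]

Let $L_j$ be the span of the monomials of degree at most $j$, with $L_j=\{0\}$ for $j<0$. Let $B_j\colon L_j\to L_j^\perp$ be multiplication by $\chi$ followed by orthogonal projection. Consider also the map $L_{j-r}\to L_j$ given by multiplication by $g$. Multiplication by $\chi$ is zero on the image of this map, and is the identity on its kernel. So this image and this kernel intersect trivially and both lie in $\ker B_j$, which gives $\dim\ker B_j\ge\dim L_{j-r}$. As $B_j$ has operator norm at most $1$, the sum of the squares of its matrix entries is at most its rank. That is,
\[
\sum_{S,T:\ |T|\le j<|S|}\widehat\chi(S\triangle T)^2\le\rank B_j\le\dim L_j-\dim L_{j-r}.
\]
Summing over $0\le j\le m$, the right-hand side telescopes to at most $r2^m$. Writing $D=S\triangle T$, we obtain
\[
\sum_D\widehat\chi(D)^2\cdot 2^{-m}\sum_T\max\big(|T\triangle D|-|T|,0\big)\le r .
\]
For uniformly random $T$, the quantity $|T\triangle D|-|T|$ is a sum of $|D|$ independent random signs. Its positive part therefore has expectation of order $\sqrt{|D|}$, and $\sqrt{|D|}\ge|D|/\sqrt m$. Hence $\sum_D|D|\,\widehat\chi(D)^2\lesssim r\sqrt m$.
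\end{proof}

\section{Partitioning the slice}\label{sec:partition}

In this section we show that exposing a few vertices makes the number of edges either constant or anticoncentrated. Here and in Section~\ref{sec:formula}, $R\ge2$ and $k\ge2r$ are integers, $G$ is an $r$-uniform hypergraph on a set $V$ of $n=Rk$ vertices, and $f(U)=e(G[U])$.

\begin{definition}
For $X\subseteq Y\subseteq V$ with $|Y|\le k/2$, the \emph{cell} $\cC(Y,X)$ consists of all $U\in\binom Vk$ with $U\cap Y=X$. The vertices in $Y$ are \emph{exposed}, and the others are \emph{free}.
\end{definition}

\begin{proposition}\label{prop:partition}
Let $m\in\mathbb N$, and suppose that $h:=r(r+1)m\le k/2$. Then $\binom Vk$ can be partitioned into at most $2^h$ cells, each with at most $h$ exposed vertices, such that for each of these cells $\cC$, either $f$ is constant on $\cC$, or a uniformly random $U\in\cC$ satisfies
\begin{equation}\label{eq:anti}
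\max_{\ell}\Pr[f(U)=\ell]\lesssim_{r,R}\frac1{\sqrt m}.
\end{equation}
\end{proposition}

The proof rests on the following notion of degree.

\begin{definition}
A \emph{$d$-frame} in a cell $\cC(Y,X)$ is a sequence $P=(u_1,v_1,\dots,u_d,v_d)$ of distinct free vertices. A set \emph{splits} $P$ if it contains exactly one vertex of each pair $\{u_i,v_i\}$. A \emph{base} for $P$ is a $(k-d)$-set $S$ that is disjoint from $P$ and satisfies $S\cap Y=X$. For such $S$, put
\[
\Delta_P(S)=\sum_T(-1)^{|T\cap\{v_1,\dots,v_d\}|}f(S\cup T),
\]
where $T$ ranges over the $2^d$ sets consisting of one vertex from each pair. We call $P$ \emph{active} if $\Delta_P(S)\ne0$ for some base $S$. The \emph{degree} of the cell is the largest $d\ge1$ for which it has an active $d$-frame, or $0$ if there is no such $d$.
\end{definition}

Every cell has degree at most $r$. Indeed, if $P$ has more than $r$ pairs, then each edge of $G$ misses one of them, so its contributions to $\Delta_P(S)$ cancel.

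\begin{lemma}\label{lem:top}
If $P$ is a $d$-frame in a cell of degree $d$, then $\Delta_P(S)$ is the same for all bases $S$. In particular, $f$ is constant on any cell of degree $0$.
\end{lemma}

\begin{proof}
One can pass between any two bases by exchanging one free vertex at a time. For two bases $S_0\cup\{u\}$ and $S_0\cup\{v\}$ that differ by one exchange,
\[
\Delta_P(S_0\cup\{u\})-\Delta_P(S_0\cup\{v\})=\Delta_{(P,u,v)}(S_0)=0,
\]
because no $(d+1)$-frame is active. When $d=0$, the frame is empty and $\Delta_P=f$.
\end{proof}

So an active frame of top order is able to change the value of $f$ at \emph{every} set that splits it. We compare this with Lemma~\ref{lem:boundary}.

\begin{lemma}\label{lem:anti}
If a cell $\cC$ of degree $d\ge1$ has $m$ vertex-disjoint active $d$-frames $P_1,\dots,P_m$, then it satisfies~\eqref{eq:anti}.
\end{lemma}

\begin{proof}
Let $U\in\cC$ be uniformly random, let $A$ be the event that $f(U)=\ell$, and let $N$ be the number of frames $P_i$ split by $U$. We estimate $\E[\mathbf 1_AN]$ from both sides.

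Let $n'$ be the number of free vertices, and let $\rho$ be the proportion of them that lie in $U$. At least $k/2$ free vertices lie in $U$ and at least $k/2$ do not, so $q:=(2\rho(1-\rho))^d\ge(2R)^{-r}$. By Fact~\ref{fact:sampling}, any one of the frames is split with probability $q+O_r(1/n')$, and any two are both split with probability $q^2+O_r(1/n')$. Since $m\le n'$, this gives $\E[(N-qm)^2]\le m+O_r(m^2/n')\lesssim_r m$. Therefore
\begin{equation}\label{eq:lower}
\E[\mathbf 1_AN]\ge qm\Pr[A]-\E|N-qm|\ge qm\Pr[A]-O_r(\sqrt m).
\end{equation}

Next, independently of $U$, let $\pi_i$ be the random permutation of $V$ that swaps each pair of $P_i$ with probability $1/2$, independently, and fixes all other vertices. If $U$ splits $P_i$, then $\pi_iU$ is uniform among the $2^d$ sets appearing in $\Delta_{P_i}(U\setminus P_i)$. This alternating sum is nonzero by Lemma~\ref{lem:top}, so $f$ differs from $\ell$ on at least one of those sets. Hence
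\begin{equation}\label{eq:upper}
2^{-d}\,\E[\mathbf 1_AN]\le\sum_{i=1}^m\Pr\big[f(U)=\ell,\ f(\pi_iU)\ne\ell\big].
\end{equation}

To bound this sum, condition on $\pi_1,\dots,\pi_m$. These permutations commute, square to the identity and preserve $\cC$. For $x\in\{-1,1\}^m$, let $\pi^x$ be the product of those $\pi_i$ with $x_i=-1$. We may generate $U$ as $\pi^\xi U_0$, where $U_0\in\cC$ and $\xi\in\{-1,1\}^m$ are uniform and independent; then $\pi_iU=\pi^{\xi^{(i)}}U_0$. Condition also on $U_0$. Whether a given edge lies in $\pi^xU_0$ depends on at most $r$ coordinates of $x$, so $g(x)=f(\pi^xU_0)-\ell$ has degree at most $r$. By Lemma~\ref{lem:boundary}, the right-hand side of~\eqref{eq:upper} is $O(r\sqrt m)$. Together with~\eqref{eq:lower}, this gives $qm\Pr[A]\lesssim_r\sqrt m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
Begin with the single cell $\cC(\emptyset,\emptyset)$. If a cell of degree $d$ has $d=0$, or has $m$ vertex-disjoint active $d$-frames, we keep it; it has the required property by Lemma~\ref{lem:top} or Lemma~\ref{lem:anti}.

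Otherwise, take a maximal family of vertex-disjoint active $d$-frames. Expose their vertices, of which there are fewer than $2dm$, and subdivide the cell according to which of these lie in $U$. A frame that is active in one of the new cells is active in the old cell, and is disjoint from our family. By maximality, every new cell has degree less than $d$.

Repeating this, we expose at most $2m(r+(r-1)+\dots+1)=h$ vertices on the way to any final cell. The final cells are thus the leaves of a binary decision tree of depth at most $h$, so there are at most $2^h$ of them.
\end{proof}

\section{A formula for the number of edges on a constant cell}\label{sec:formula}

In this section we compute the value of $f$ on a cell where it is constant, and deduce Theorem~\ref{thm:bulk}. For disjoint $X,Q\subseteq V$, let $a_j(X,Q)$ be the number of edges of $G[X\cup Q]$ that have exactly $j$ vertices in $Q$.

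\begin{lemma}\label{lem:formula}
If $f$ is identically $\ell$ on a cell $\cC(Y,X)$, then every set $Q$ of $r$ free vertices satisfies
\begin{equation}\label{eq:formula}
\ell=\sum_{j=0}^r a_j(X,Q)\,\frac{\binom{k-|X|}{j}}{\binom rj}.
\end{equation}
\end{lemma}

The right-hand side is the natural unbiased estimate of $f$ from a sample of $r$ free vertices. That the estimate is exact is an instance of the fact that inclusion matrices have full rank, due to Gottlieb~\cite{Got66} and Kantor~\cite{Kan72}; we check it directly.

\begin{proof}
Let $t=k-|X|$ and $Z=V\setminus Y$, so that $r\le t\le|Z|-r$. Let $w(Q)$ be the right-hand side of~\eqref{eq:formula} minus $\ell$, and for $W\subseteq Z$ put $\sigma(W)=\sum_{Q\in\binom Wr}w(Q)$.

Suppose that $|W|=t$, and choose $Q\in\binom Wr$ uniformly. An edge of $G[X\cup W]$ with $j$ vertices in $W$ lies in $X\cup Q$ with probability $\binom rj/\binom tj$. So $\E[w(Q)]=f(X\cup W)-\ell=0$. Thus $\sigma$ vanishes on all $t$-subsets of $Z$ and, by averaging, on all larger subsets too. For any $Q\in\binom Zr$, inclusion--exclusion now gives
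\[
w(Q)=\sum_{S\subseteq Q}(-1)^{|S|}\sigma(Z\setminus S)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
We may assume that $\alpha k\ge2r^2(r+1)$, and by monotonicity it suffices to consider hypergraphs $G$ on $2k$ vertices. Apply Proposition~\ref{prop:partition} with $R=2$ and $m=\lfloor\alpha k/(2r^2(r+1))\rfloor$, so that $h\le\alpha k/(2r)$. By~\eqref{eq:anti}, it is enough to show that $f$ is not identically $\ell$ on any cell $\cC(Y,X)$ of the partition.

Suppose that it is, and take a set $Q$ of $r$ free vertices. Replacing $G$ by its complement and $\ell$ by $\binom kr-\ell$ if necessary, we may assume that $Q$ is not an edge, so $a_r(X,Q)=0$. Since $a_j(X,Q)\le\binom rj\binom{|X|}{r-j}$, Lemma~\ref{lem:formula} gives the contradiction
\[
\ell\le\sum_{j=0}^{r-1}\binom{|X|}{r-j}\binom{k-|X|}{j}\le|X|\binom{k-1}{r-1}\le\frac\alpha2\binom kr .\qedhere
\]
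\end{proof}

\section{The Poisson-type inequality}\label{sec:poisson}

The constant $1/e$ enters through the following inequality of Fox, Kwan and Sauermann~\cite[Theorem~1.8]{FKS21}. The proof is the known induction (see also~\cite[Theorem~6.1]{JKMT25}), phrased as an exposure process.

\begin{lemma}\label{lem:poisson}
Let $Y$ be a finite set, and for $X\subseteq Y$ let $\phi(X)=\sum_{\emptyset\ne T\subseteq X}c_T$, where all $c_T\ge0$. If $a>0$ and $X$ is a $p$-random subset of $Y$ with $0<p<1$, then
\[
\Pr[\phi(X)=a]\le\frac1{e(1-p)}.
\]
\end{lemma}

\begin{proof}
We examine elements of $Y$ one at a time, writing $S$ for the set of those found to lie in $X$. As long as some unexamined $v$ satisfies $\phi(S\cup\{v\})<a$, we examine such a $v$. When this process stops, we have $\phi(S)<a$, and $\phi(S\cup\{v\})\ge a$ for every unexamined $v$. Condition on its outcome, and let $t$ be the number of unexamined elements.

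If none of these lies in $X$, then $\phi(X)<a$. If two of them, $u$ and $v$, lie in $X$, then
\[
\phi(X)\ge\phi(S\cup\{u\})+\phi(S\cup\{v\})-\phi(S)>a .
\]
So $\phi(X)=a$ requires exactly one of them to lie in $X$. This has probability $tp(1-p)^{t-1}\le tpe^{-tp}/(1-p)\le1/(e(1-p))$.
\end{proof}

\section{Proof of the edge-statistics theorem}\label{sec:completing}

We now put together Proposition~\ref{prop:partition} and Lemmas~\ref{lem:formula} and~\ref{lem:poisson}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an integer $R\ge2$ with $1/(e(1-1/R))\le1/e+\eps/3$. Then choose $m$ so that the bound in~\eqref{eq:anti} is at most $\eps/3$, and put $h=r(r+1)m$ and $s=h2^h$. These parameters depend only on $r$ and $\eps$, and we take $k$ to be large in terms of all of them. Let $G$ be an $r$-uniform hypergraph on $n=Rk$ vertices, and let $U$ be a uniformly random $k$-set of its vertices. By monotonicity, it suffices to show that $\Pr[f(U)=\ell]\le1/e+\eps$.

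Apply Proposition~\ref{prop:partition}, and let $Y$ be the set of vertices that are exposed in at least one cell of the partition. Then $|Y|\le s$, and $U\cap Y$ determines which cell of the partition contains $U$. Call $X\subseteq Y$ \emph{good} if $f$ is identically $\ell$ on $\cC(Y,X)$. If $f(U)=\ell$ and $f$ is constant on the cell containing $U$, then $U\cap Y$ is good. All the other cells satisfy~\eqref{eq:anti}, so
\begin{equation}\label{eq:good}
\Pr[f(U)=\ell]\le\Pr[U\cap Y\text{ is good}]+\eps/3 .
\end{equation}
In particular, we may assume that a good set exists.

Fix an $r$-set $Q$ disjoint from $Y$. Replacing $G$ by its complement and $\ell$ by $\binom kr-\ell$ does not change which sets are good, so we may assume that $Q$ is not an edge. Let $X$ be good. Since $\ell>0$, Lemma~\ref{lem:formula} shows that there is a largest $j$ for which $a:=a_j(X,Q)$ is nonzero, and $j<r$ because $Q$ is not an edge. All the numbers $a_i(X,Q)$ are integers between $0$ and $M:=(r+s)^r$, so~\eqref{eq:formula} gives
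\[
\ell=\big(1+O_{r,s}(1/k)\big)\cdot a\,\frac{\binom kj}{\binom rj}.
\]
For large $k$, the numbers $a\binom kj/\binom rj$ arising from distinct integer pairs $(j,a)$ with $0\le j<r$ and $1\le a\le M$ differ by a factor of at least $1+1/M$. Hence \emph{the pair $(j,a)$ is the same for all good $X$}.

For this pair, let $\phi(X)=a_j(X,Q)$ for all $X\subseteq Y$. Every edge counted by $\phi$ has $r-j\ge1$ vertices in $Y$, so $\phi$ has the form required in Lemma~\ref{lem:poisson}. By that lemma with $p=1/R$, and Fact~\ref{fact:sampling},
\[
\Pr[U\cap Y\text{ is good}]\le\Pr[\phi(U\cap Y)=a]\le\frac1{e(1-1/R)}+\frac{s^2}{n}\le\frac1e+\frac{2\eps}3 .
\]
With~\eqref{eq:good}, this proves the bound on $\ind_r(k,\ell)$. The statement about inducibility follows, since $\ind(H)\le\ind_r(k,\ell)$ when $H$ has $\ell$ edges.
\end{proof}

\begin{remark}
This proof only needs the bound in~\eqref{eq:anti} to tend to zero, so any bound of the form $o(m)$ in Lemma~\ref{lem:boundary}, for fixed $r$, would suffice. One such bound follows from the elementary estimate $O(m^{1-2^{-r}})$ on the average sensitivity of polynomial threshold functions (see Harsha, Klivans and Meka~\cite{HKM14}, and the independent work~\cite{DRST14}). So our simplification of Theorem~\ref{thm:main} does not rely on the recent progress in~\cite{Gre26}.
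\end{remark}

\end{document}
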